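# The Direct Problem for Multi-Dimensional Piston Models with Large Velocity Variations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spherical piston $r=b(t)$ that expands into gas at rest drives a shock ahead of it. We study the direct problem, in which the piston is prescribed, in the thin shock layer regime. This covers isentropic gas at high Mach number, and the full Euler system at high Mach number with adiabatic exponent near one. In dimension $n$, we prove that the flow stays piecewise smooth with a single shock for all time if the Newton–Busemann pressure $b'^2+bb''/n$ has a positive lower bound. The speed and its scale-invariant derivatives must be bounded, but the acceleration need not be small and need not decay faster than $1/t$. The solution obeys the Newton–Busemann law uniformly in time, and it forgets the earlier motion of the piston at an algebraic rate. The criterion is sharp: if this pressure becomes negative, every single-shock isentropic flow breaks down once the Mach number is large. The proof rests on the adiabatic invariance of the sound waves trapped between the piston and the shock.

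## 1. Introduction

The flow driven by an expanding sphere is one of the basic examples of a multi-dimensional shock wave. When the speed is constant, the flow is self-similar; see Taylor [17] and Chen [3]. For variable speed, Chen, Chen, Wang and Wang [2] obtained a local shock front and global entropy solutions, whose wave structure is not identified. This paper determines, at high Mach number, which piston motions produce a flow that remains smooth behind one shock for all time.

The radial flow in $\mathbb R^n$, $n\ge1$, satisfies
$$
\rho_t+(\rho v)_r+\frac{n-1}{r}\rho v=0,\qquad
(\rho v)_t+(\rho v^2+p)_r+\frac{n-1}{r}\rho v^2=0. \tag{1.1}
$$
The undisturbed state is $(\rho,v,p)=(\rho_\infty,0,p_\infty)$. We treat two models.

- **(I)** *Isentropic gas.* Here $p=\rho^\gamma$ with $\gamma>1$ fixed, and we set $\varepsilon=\rho_\infty^{(\gamma-1)/\gamma}$.
- **(F)** *Full Euler system.* Here (1.1) is supplemented by conservation of energy, with internal energy $p/((\gamma-1)\rho)$, $\gamma>1$ and $p_\infty\ge0$. We set $\varepsilon=\gamma-1+p_\infty/\rho_\infty$.

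In both models, $\varepsilon$ is the order of the ratio $\rho_\infty/\rho$ across a shock whose speed is of order one.

The piston $r=b(t)$ is given, with $b(0+)=0$. We look for the shock $r=s(t)$ and for a solution in $\Omega=\{b(t)\le r\le s(t),\ t>0\}$ such that
$$
v=b'\ \text{ on } r=b(t),\qquad \text{the Rankine–Hugoniot conditions and }\rho>\rho_\infty\ \text{ on } r=s(t). \tag{1.2}
$$
A *single-shock solution* on $(0,T]$ consists of $s\in C^2$ with $s>b$ and $s(0+)=0$, together with a bounded solution $(\rho,v,p)\in C^1(\Omega\cap\{t\le T\})$ with $\rho,p>0$. In model (F) the entropy need not have a limit at the piston. There we require $C^1$ regularity only for $r>b(t)$, with $v$ and $p$ locally Lipschitz up to the piston.

If the shocked gas collapses onto the piston, the balance of momentum predicts the wall pressure $\rho_\infty\mathcal P_b$, where
$$
\mathcal P_b=b'^2+\frac{bb''}{n}=\frac{(b^{n+1})''}{n(n+1)\,b^{n-1}}. \tag{1.3}
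$$
This is the unsteady form of the Newton–Busemann law [1]. It is the first term of Chernyi's formal shock layer expansion [4, 8], which also predicts that the layer separates from the wall when $\mathcal P_b$ vanishes.

The closest rigorous results concern model (I) with small $\rho_\infty$.

- Hu, Li and Zhang [9] solved the *inverse* problem for $n=3$. They prescribe the shock and assume that $|ts''|$ is bounded by a positive power of $\rho_\infty$.
- The same authors [10] solved the direct problem for $n=1$, assuming $\sup b'/\inf b'<3$ and $|(1+t)b''|=O(\varepsilon\rho_\infty^{\varrho})$ with $\varrho>0$.
- Zhou, Yu and Zhang [18] solved the direct problem for $n=3$ and $1<\gamma<3/2$, for small decaying perturbations of a constant speed. They single out the spherical geometry as an obstacle to large velocity variations.

In all three works the term $bb''$ in (1.3) is negligible. Related results include the stability of self-similar flows under small perturbations [7, 14], the high Mach number limit at constant speed [16], and steady hypersonic flow past curved wedges [11].

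Our analysis is based on the following observations.

**(1)** Sound crosses the layer in a time of order $\sqrt\varepsilon\,t$ and loses only a fraction of order $\sqrt\varepsilon$ of its amplitude at the shock. When $tb''$ is of order one, the pressure varies by order one across the layer. The two wave families are then coupled at order one in each crossing, which estimates along characteristics cannot absorb. We estimate the fourth material derivative in $L^2$ and recover the lower derivatives from the equations, in the spirit of Kreiss [13].

**(2)** A plain energy estimate allows growth like $t^C$. However, the energy of an acoustic mode divided by its frequency is an adiabatic invariant, so the work done on the mode does not accumulate. At high frequency we capture this with a multiplier built from the acoustic travel time. For the finitely many remaining modes we use corrected eigenfunctions, as in the adiabatic theorem [12].

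**(3)** In model (F), the whole history of the shock speed is stored in an entropy layer at the piston, which in general has infinite variation. We show that acoustic energy cannot concentrate in this layer. For this we use a sidewise energy that depends on the frequency, an idea from [5, 6].

**(4)** In model (I) the shocked gas has little mass. Hence the Riemann invariants are nearly constant along the characteristics of *any* smooth solution, and the gas cannot smoothly leave a decelerating piston.

We now state the results. We write $x\in[0,1]$ for the fraction of the shocked mass that lies between the piston and a given point.

**Theorem 1.1.** *Let $\kappa_1,\dots,\kappa_4$ be any positive constants. There are $\varepsilon_0,C>0$, depending only on them, on $n$, and in model (I) on $\gamma$, with the following property. Suppose that $\varepsilon<\varepsilon_0$ and that $b\in C^\infty(0,\infty)$ satisfies $b(0+)=0$ and*
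$$
\text{(A1) }\ \kappa_1\le b'\le\kappa_2;\qquad
\text{(A2) }\ |t^{j-1}b^{(j)}|\le\kappa_3\ \ (2\le j\le6);\qquad
\text{(A3) }\ \mathcal P_b\ge\kappa_4 .
$$
*Then, in both models, there is a single-shock solution for all $t>0$. Throughout $\Omega$ it satisfies*
$$
\frac{s-b}{t}+|s'-b'|+|v-b'|+\Big|\frac{p}{\rho_\infty}-b'^2-(1-x)\frac{bb''}{n}\Big|\le C\varepsilon. \tag{1.4}
$$

**Theorem 1.2.** *Let $b\in C^2(0,T]$, $b(0+)=0$ and $0<b'\le\kappa_2$. Suppose that $\mathcal P_b(t_*)<0$ for some $t_*<T$.*

1. *In model (I), no single-shock solution exists on $(0,T]$ when $\rho_\infty$ is small enough.*
2. *In model (F), no sequence of single-shock solutions on $(0,T]$ has $\varepsilon\to0$ and $s\to b$ uniformly.*

The solution of Theorem 1.1 is *regular* in the sense of Definition 2.1, which adds to (1.4) bounds on two material derivatives.

**Theorem 1.3.** *Let $b_1,b_2$ satisfy (A1)–(A3) and agree for $t\ge t_1$, and let $\varepsilon$ be small. Then any two corresponding regular solutions, compared at equal $t\ge t_1$ and equal $x$, satisfy*
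$$
\frac{|s_1-s_2|}{t}+|v_1-v_2|+\frac{|p_1-p_2|}{\rho_\infty}\le C\Big(\frac{t_1}{t}\Big)^{1/12}.
$$
*In particular, each piston has exactly one regular solution.*

**Corollary 1.4.** *Let $b\in C^\infty[0,T]$, $b(0)=0$ and $b'>0$. Suppose that $\mathcal P_b>0$ on $[0,t_*)$ and $\mathcal P_b<0$ on $(t_*,T]$, where $0<t_*<T$. In model (I), the supremum of the existence times of single-shock solutions tends to $t_*$ as $\rho_\infty\to0$.*

**Remark 1.5.** Put $Y=b^{n+1}$. Conditions (A1)–(A3) hold for some constants exactly when
$$
Y(0+)=Y'(0+)=0,\qquad Y''(t)=t^{n-1}H(\log t), \tag{1.5}
$$
where $H$ lies between two positive constants and has four bounded derivatives. The two sets of constants control each other, as one sees from (1.3) and by integrating (1.5). Thus the speed may oscillate with large amplitude both as $t\to0$ and as $t\to\infty$.

We use more derivatives of $b$ than [10, 18] do. We do not treat the borderline case in which $\mathcal P_b\ge0$ has infimum zero.

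Section 2 introduces Lagrangian coordinates and treats the shock relations and the piston with constant speed. Section 3 proves the linear estimate on which the existence theory depends. Sections 4, 5 and 6 prove Theorems 1.1, 1.2 and 1.3.

## 2. Shock relations and the piston moving with constant speed

Let $\mu=\rho_\infty^{-1}\int_{b(t)}^r\rho\,y^{n-1}dy$. By conservation of mass, the shock lies at $\mu=M(t):=s^n/n$, and $x=\mu/M$. Regard
$$
r,\qquad u=v,\qquad P=p/\rho_\infty,\qquad V=\rho_\infty/\rho
$$
as functions of $(t,\mu)$, and put $P_\infty=p_\infty/\rho_\infty$.

Since $PV^\gamma$ is constant along particle paths, we may write $V=\varepsilon K(\mu)P^{-1/\gamma}$, with $K\equiv1$ in model (I). Set $q=KP^{-1/\gamma}r^{1-n}$. The equations become
$$
r_t=u,\qquad r_\mu=\varepsilon q,\qquad u_\mu=\varepsilon q_t,\qquad r^{1-n}u_t+P_\mu=0,\qquad r(t,0)=b(t). \tag{2.1}
$$
On the shock we have
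$$
r=s,\qquad u=s'(1-V),\qquad P=P_\infty+s'u. \tag{2.2}
$$
In addition, $PV^\gamma=P_\infty=\varepsilon^\gamma$ in model (I), while $V=(\gamma-1+2\gamma P_\infty/s'^2)/(\gamma+1)$ in model (F).

With $V<1$, these relations determine the state behind the shock uniquely from $u$. They also imply the Lax inequalities $v-c<s'<v+c$, where $c^2=\gamma p/\rho$. For $u\in[\kappa_1/2,2\kappa_2]$ and small $\varepsilon$, the implicit function theorem puts them in the form
$$
P=u^2+\varepsilon\Pi(u),\qquad s'=u+\varepsilon\Sigma(u),\qquad K=\mathcal K(u). \tag{2.3}
$$
The functions $\Pi$, $\Sigma$, $\log\mathcal K$ and all their derivatives are bounded independently of $\varepsilon$. In model (F) this follows because $(\gamma-1)/\varepsilon$ and $P_\infty/\varepsilon$ are nonnegative and have sum one.

For $\varepsilon=0$, system (2.1), (2.3) is solved by
$$
r=s=b,\qquad u=b',\qquad P_0(t,\mu)=b'^2+b^{1-n}b''\Big(\frac{b^n}{n}-\mu\Big). \tag{2.4}
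$$
On $0\le\mu\le b^n/n$, the function $P_0$ is a convex combination of $b'^2$ and $\mathcal P_b$. Hence it has a positive lower bound.

We write $\partial^j=t^j\partial_t^j$, taken at fixed $\mu$, and $\|\cdot\|$ for the $L^2$ norm in $x\in(0,1)$. The problem and (A1)–(A3) are invariant under $(t,r,\mu)\mapsto(\lambda t,\lambda r,\lambda^n\mu)$. It therefore suffices to check any estimate at a fixed time for $t=1$.

**Definition 2.1.** A global single-shock solution is *regular* if
$$
\frac{|r-b|}{t}+\sum_{j\le2}|\partial^j(u-b')|+\sum_{j\le1}|\partial^j(P-P_0)|+\varepsilon|\partial^2P|\le C_0\varepsilon. \tag{2.5}
$$
The second derivatives are understood in the weak sense. The constant $C_0$ is the one produced in Section 4. Any larger constant may be used after decreasing $\varepsilon_0$.

**Lemma 2.2.** *On the shock, a smooth solution with $u\in[\kappa_1/2,2\kappa_2]$ satisfies*
$$
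\partial_t^jP=\Phi_j(s,u,\dots,\partial_t^ju)+\varepsilon\Psi_j(s,u,\dots,\partial_t^ju,P,\dots,\partial_t^jP). \tag{2.6}
$$
*The functions $\Phi_j$ and $\Psi_j$ are smooth, $\Phi_j$ does not depend on $\varepsilon$, and $\Psi_j$ is locally bounded with its derivatives, uniformly in $\varepsilon$. For $j\ge1$, the function $\Phi_j-(j+2)u\,\partial_t^ju$ does not depend on $\partial_t^ju$, and $\Psi_j$ is affine in $(\partial_t^ju,\partial_t^jP)$. The flow (2.4) satisfies (2.6) with $\varepsilon=0$ at $\mu=b^n/n$.*

*Proof.* For $j=0$ this is (2.3), with $\Phi_0=u^2$. Let $\mathcal T=\partial_t+M'\partial_\mu$, where $M'=s^{n-1}(u+\varepsilon\Sigma(u))$. By (2.1),
$$
\mathcal T\partial_t^iP=\partial_t^{i+1}P-M'\partial_t^i(r^{1-n}u_t),\qquad
\mathcal T\partial_t^iu=\partial_t^{i+1}u+\varepsilon M'\partial_t^{i+1}q. \tag{2.7}
$$
On the shock, $\partial_t^{i+1}q$ is a function of $s$, $K=\mathcal K(u)$ and time derivatives of $u$ and $P$. It is affine in $\partial_t^{i+1}P$.

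Apply $\mathcal T$ to (2.6) and use (2.7). This gives the relation of order $j+1$. The coefficient of $\partial_t^{j+1}u$ in $\Phi_{j+1}$ is $u+(j+2)u$. The computation is also valid when $\varepsilon=0$. ∎

**Lemma 2.3.** *Let $b=b_0t$ with $b_0\in[\kappa_1,\kappa_2]$. For small $\varepsilon$ there is a smooth self-similar solution with constant $K$. For $0\le j\le4$ it satisfies*
$$
|r-b|/t+|\partial^j(u-b_0)|+|\partial^j(P-b_0^2)|\le C\varepsilon .
$$

*Proof.* Take $s=s_0t$ with $s_0\in[3\kappa_1/4,3\kappa_2/2]$, and determine $K$ and $P|_{x=1}=s_0^2+O(\varepsilon)$ from the shock relations. Look for $r=s_0tR(x)$ and $P=P(x)$, and put $w(R,P)=KP^{-1/\gamma}R^{1-n}$. Then (2.1) reduces to $u=s_0(R-\varepsilon xw)$ and
$$
R_x=\frac{\varepsilon w}{n},\qquad
\big(R^{n-1}+\varepsilon s_0^2x^2w_P\big)P_x=\varepsilon s_0^2\,x\,\frac{(1-n)w-\varepsilon xww_R}{n},\qquad R(1)=1 .
$$
This system is regular and its right sides are $O(\varepsilon)$. The solution therefore exists on $[0,1]$, and $(R,P)$ is $O(\varepsilon)$-close to $(1,s_0^2)$ in $C^4$.

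The piston speed $s_0R(0)=s_0+O(\varepsilon)$ is continuous in $s_0$, so it equals $b_0$ for some $s_0$. Finally, $t\partial_t=-nx\partial_x$ on functions of $x$. ∎

We use the classical local theory of free boundary problems for one-dimensional hyperbolic systems [15] in the following form.

**(L)** *Let $b$ be smooth. Let a smooth single-shock solution be given for $t<t_1$, with constant entropy near the piston. Suppose that, as $t\uparrow t_1$, it is bounded in $C^1$, the quantities $\rho$, $p$ and $s-b$ have positive lower bounds, and the Lax inequalities hold uniformly. Then it extends smoothly beyond $t_1$.*

The solvability conditions on the boundaries hold in our situation. At the piston, $v=b'$ determines the reflected wave. At the shock, (2.3) determines the reflected wave and the entropy, because $dP/du>0$.

## 3. Acoustic waves in the shock layer

Fix an integer $k\ge0$ and put $m=k+\frac12$. Let $I=[\tau_0,\tau_1]$ and $D=\partial_\tau-x\partial_x$. We consider Lipschitz solutions on $I\times[0,1]$ of
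$$
\begin{aligned}
a\,(Df+d_1f)+g_x&=F_1,\\
\varepsilon\beta\Big(Dg+\Big((k+1)\frac{D\beta}{\beta}+d_2\Big)g\Big)+f_x&=\varepsilon F_2 .
\end{aligned}\tag{3.1}
$$
Write $f_*=f(\tau,1)$. We assume that, for some function $\Theta(\tau)\ge0$,
$$
f(\tau,0)=0,\qquad |g(\tau,1)-(k+2)f_*|\le\sqrt\varepsilon|f_*|+\Theta,\qquad \|F_1\|+\sqrt\varepsilon\|F_2\|\le\Theta. \tag{3.2}
$$
The coefficients satisfy the following conditions for some $N\ge1$.

- **(H1)** We have $\beta\ge N^{-1}$ and $|a-1|+|Da|+|a_x|\le N\varepsilon$. The functions $a$ and $\beta$, and their weak derivatives of order at most two with respect to $\partial_\tau$ and $x\partial_x$, are bounded by $N$.
- **(H2)** The functions $d_1,d_2$ depend only on $\tau$. They and their first derivatives are bounded by $N$, and $d_1+d_2\ge-2m$.

Set
$$
e=\tfrac12(af^2+\varepsilon\beta g^2),\qquad E=\int_0^1e\,dx,\qquad \bar E=\max_IE,\qquad [w]^2=\sup_{I'\subset I,\ |I'|\le1}\int_{I'}w^2d\tau ,
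$$
where $I'$ ranges over intervals. In this section, constants depend only on $k$ and $N$, and not on the length of $I$. Integrals without limits are over $x\in(0,1)$.

**Proposition 3.1.** *For $\varepsilon\le\varepsilon_1(k,N)$,*
$$
\bar E+[f_*]^2\le C\big(E(\tau_0)+[\Theta]^2\big). \tag{3.3}
$$

The proof needs three lemmas. We repeatedly use the identity
$$
\frac{d}{d\tau}\int w=\int Dw+w(\tau,1)-\int w . \tag{3.4}
$$
We also put $\varphi(\tau,x)=\int_0^x\beta g\,dx'$, so that $\sqrt\varepsilon\,|\varphi|\le C\sqrt E$.

**Lemma 3.2.** *We have $[f_*]^2\le C(\bar E+[\Theta]^2)$. Moreover, there is a function $\mathcal E(\tau)$ comparable to $E$ such that, for $0<\delta\le1/8$,*
$$
\mathcal E'+\tfrac14\mathcal E\le C\int_0^\delta e\,dx+C\delta^{-2}\varepsilon\|\varphi\|^2+C\Theta^2. \tag{3.5}
$$

*Proof.* Let $\mathcal R$ denote any term bounded by $C\sqrt\varepsilon(E+f_*^2)+C\Theta(\sqrt E+|f_*|+\Theta)$.

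**Step 1.** Multiply the equations in (3.1) by $f$ and $g$ and use (3.4). The boundary term is
$$
e(\tau,1)-f_*g(\tau,1)=-(m+1)f_*^2+\mathcal R .
$$
Hence
$$
E'=-E-(m+1)f_*^2-d_1\int af^2-\int\Big(m\frac{D\beta}{\beta}+d_2\Big)\varepsilon\beta g^2+\mathcal R. \tag{3.6}
$$
Integration in $\tau$ gives the bound for $[f_*]$.

**Step 2.** Define
$$
\ell=\int_0^x\sqrt\beta\,dx',\qquad L(\tau)=\ell(\tau,1),\qquad
\zeta=2m\Big(\frac{\ell_\tau-(L'/L)\ell}{\sqrt\beta}-x\Big).
$$
Then $\zeta(\tau,1)=-2m$ and $|\zeta|+|\zeta_\tau|\le Cx$. Differentiating $\zeta\sqrt\beta$ in $x$ gives
$$
\zeta_x+\frac{\zeta\beta_x}{2\beta}=m\frac{D\beta}{\beta}-2m-2m\frac{L'}{L}. \tag{3.7}
$$
By (3.1), $D(\varepsilon\zeta a\beta fg)$ equals $-\zeta(aff_x+\varepsilon\beta gg_x)$ up to terms whose integrals are $\mathcal R$. Therefore
$$
\frac d{d\tau}\int\varepsilon\zeta a\beta fg=mf_*^2+\frac12\int\zeta_xaf^2+\frac12\int\Big(\zeta_x+\frac{\zeta\beta_x}{\beta}\Big)\varepsilon\beta g^2+\mathcal R .
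$$
Add this to (3.6), and use (3.7) and $d_1+d_2\ge-2m$. We obtain
$$
\frac d{d\tau}\Big(E+\int\varepsilon\zeta a\beta fg\Big)\le-\Big(1+2m\frac{L'}L\Big)E-f_*^2+\int h\,(af^2-\varepsilon\beta g^2)+\mathcal R, \tag{3.8}
$$
where
$$
h=\frac12\Big(d_2-d_1+m\frac{D\beta}\beta-\frac{\zeta\beta_x}{2\beta}\Big).
$$
By (H1) and (H2), the functions $h$, $h_\tau$ and $xh_x$ are bounded.

**Step 3.** We have $(D\varphi)_x=D(\beta g)-\beta g$. Integrating the second equation in (3.1) from $x=0$ therefore gives
$$
\varepsilon D\varphi=-f+O\big(\sqrt\varepsilon(\sqrt E+\Theta)\big).
$$
Together with the first equation, this yields
$$
\frac d{d\tau}\int\varepsilon haf\varphi=-\int haf^2-\varepsilon\int h\varphi g_x+\mathcal R
=-\int h\,(af^2-\varepsilon\beta g^2)+\varepsilon\int h_x\varphi g+\mathcal R. \tag{3.9}
$$
Set
$$
\mathcal E=L^{2m}\Big(E+\varepsilon\int af(\zeta\beta g+h\varphi)\Big)=L^{2m}E\,\big(1+O(\sqrt\varepsilon)\big).
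$$
Adding (3.8) and (3.9) and absorbing $\mathcal R$, we find
$$
\mathcal E'+\tfrac12\mathcal E\le C\varepsilon\int\frac{|\varphi g|}{x}+C\Theta^2 .
$$
By Hardy's inequality, the part of the integral term with $x<\delta$ is at most $C\int_0^\delta e\,dx$. The remaining part is at most $\frac14\mathcal E+C\delta^{-2}\varepsilon\|\varphi\|^2$. ∎

**Lemma 3.3.** *For each integer $j_0\ge1$,*
$$
\varepsilon\|\varphi\|^2\le Cj_0^{-2}\bar E+C_{j_0}\big(E(\tau_0)+[\Theta]^2+\varepsilon\bar E\big).
$$

*Proof.* **Step 1.** For each $\tau$, let $(\omega_j,\xi_j,\eta_j)$ be the $j$-th solution, with $\omega_j>0$, of the Sturm–Liouville problem
$$
\xi_x=\omega\beta\eta,\qquad \eta_x=-\omega\xi,\qquad \xi(0)=\eta(1)=0,\qquad \int\xi^2=\int\beta\eta^2=1 .
$$
By the min-max principle, $\omega_j$ is comparable to $j$. The $\eta_j$ form an orthonormal basis of $L^2(\beta\,dx)$, and the $\xi_j$ form one of $L^2(dx)$. Since $\int\varphi\xi_j=\omega_j^{-1}\int\beta g\eta_j$,
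$$
\varepsilon\|\varphi\|^2\le C\sum_{j\le j_0}\varepsilon\Big(\int\beta g\eta_j\Big)^2+Cj_0^{-2}E. \tag{3.10}
$$

Fix $j$ and omit it from the notation. The solution of the initial value problem with $(\xi,\eta)(0)=(0,1)$ satisfies
$$
\xi(1)\,\partial_\omega\eta(1)=-\int(\xi^2+\beta\eta^2)
$$
at an eigenvalue, by the usual Wronskian identity. By the implicit function theorem, $\omega$, $\xi$ and $\eta$ have two $\tau$-derivatives bounded by $C_j$.

First-order perturbation theory gives $2\omega'/\omega=-\int\beta_\tau\eta^2$. The identity $(\xi^2+\beta\eta^2)_x=\beta_x\eta^2$ gives $\int x\beta_x\eta^2=\xi(1)^2-2$. Combining these with (3.4), we get
$$
\int(D\beta)\eta^2=2-\xi(1)^2-\frac{2\omega'}\omega,\qquad
2\int\xi D\xi=1-\xi(1)^2,\qquad
2\int\beta\eta D\eta=1-\int(D\beta)\eta^2. \tag{3.11}
$$

**Step 2.** Define $\nu(\tau)$ by
$$
2\nu=-\xi(1)^2-1-(d_1+d_2+2m)+2m\frac{\omega'}{\omega}. \tag{3.12}
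$$
Let $y_1,y_2$ vanish at $x=0$ and solve
$$
-\partial_xy_2-\omega y_1=(\nu+1+d_1-D)\xi,\qquad
\frac{\partial_xy_1}\beta-\omega y_2=\Big(\nu+1+d_2+k\frac{D\beta}\beta-D\Big)\eta. \tag{3.13}
$$
These functions and their first derivatives are bounded by $C_j$.

Multiply the two equations by $\xi$ and $\beta\eta$, add, and integrate. By (3.11) and (3.12),
$$
-y_2(1)\xi(1)=2\nu+1+\tfrac12\xi(1)^2+d_1+d_2+m\int(D\beta)\eta^2=-(k+1)\xi(1)^2 .
$$
Since $\xi(1)\ne0$, it follows that $y_2(1)=(k+1)\xi(1)$.

**Step 3.** Put $\psi_1=\xi+i\sqrt\varepsilon\,y_1$, $\psi_2=\eta+i\sqrt\varepsilon\,y_2$ and
$$
Z=\int\big(af\psi_1+i\sqrt\varepsilon\,\beta g\psi_2\big).
$$
Let $\mathcal R_j$ denote any term bounded by $C_j(\sqrt\varepsilon\sqrt E+\sqrt\varepsilon|f_*|+\Theta)$. By (3.1), (3.2), (3.4) and integration by parts,
$$
\begin{aligned}
Z'={}&\int f\Big(\frac{i}{\sqrt\varepsilon}\partial_x\psi_2+(D-1-d_1)\psi_1\Big)
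+\int g\Big(\partial_x\psi_1+i\sqrt\varepsilon\,\beta\Big(D-1-d_2-k\frac{D\beta}\beta\Big)\psi_2\Big)\\
&+f_*\big(y_2(1)-(k+1)\xi(1)\big)+\mathcal R_j .
\end{aligned}
$$
The boundary term vanishes by Step 2. The eigenvalue equations and (3.13) then give
$$
Z'=\Big(-\frac{i\omega}{\sqrt\varepsilon}+\nu\Big)Z+\mathcal R_j .
$$
By (3.12) and (H2), $\nu\le-\frac12+m\omega'/\omega$. Hence
$$
\big(\omega^{-m}|Z|\big)'\le-\tfrac12\omega^{-m}|Z|+\mathcal R_j .
$$
Using the bound for $[f_*]$ in Lemma 3.2, we obtain $|Z|^2\le C_j(E(\tau_0)+[\Theta]^2+\varepsilon\bar E)$. Finally,
$$
\sqrt\varepsilon\Big|\int\beta g\eta\Big|\le|Z|+C_j\sqrt{\varepsilon E},
$$
and the lemma follows from (3.10). ∎

**Lemma 3.4.** *For every interval $I'\subset I$ of length at most one and every $\delta\in(0,1/8]$,*
$$
\int_{I'}\int_0^\delta e\,dx\,d\tau\le C\big(\delta\log^2\delta+\sqrt\varepsilon\big)\big(\bar E+[\Theta]^2\big).
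$$

*Proof.* **Step 1: a sidewise estimate.** Let $A$ and $B$ lie between two positive constants on $\mathbb R_\theta\times(0,\frac12]_y$. Suppose that their derivatives $\partial_\theta$, $y\partial_y$, $\partial_\theta\,y\partial_y$ and $(y\partial_y)^2$ are bounded. Let $W=(U,G)$ be Lipschitz with compact support in $\theta$, and suppose that
$$
AU_\theta+G_y=S_1,\qquad BG_\theta+U_y=S_2. \tag{3.14}
$$
Write $|\cdot|_2$ for the $L^2$ norm in $\theta$, and put $\sigma(y)=|W(\cdot,y)|_2+|S(\cdot,y)|_2$. We claim that
$$
|W(\cdot,y_0)|_2\le C\log(1/y_0)\,\|\sigma\|_{L^2(0,1/2)}\qquad(0<y_0\le1/4). \tag{3.15}
$$

Choose $J$ with $2^{-J}\le y_0<2^{1-J}$. Take a smooth dyadic decomposition $1=\Delta_0+\dots+\Delta_{J+1}$ in the frequency dual to $\theta$. Here $\Delta_0$ is supported in frequencies at most $2$, each $\Delta_j$ with $1\le j\le J$ in frequencies between $2^{j-1}$ and $2^{j+1}$, and $\Delta_{J+1}$ in frequencies at least $2^J$.

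Fix $j$ and put $\lambda=2^{-j}$. Friedrichs' commutator lemma gives
$$
|[\Delta_j,A]w|_2\le C\lambda|w|_2,\qquad |[\Delta_j,A]w_\theta|_2\le C|w|_2,
$$
and likewise for $B$. Thus $W^j=(U^j,G^j)=\Delta_jW$ solves (3.14) with right sides of norm $O(\sigma)$.

Let $z=\sqrt{A/B}$ and $Q(y)=\int\big(z(U^j)^2+z^{-1}(G^j)^2\big)d\theta$. Integration by parts in $\theta$ gives
$$
Q'=\int\frac{z_y}{z}\big(z(U^j)^2-z^{-1}(G^j)^2\big)d\theta+O(\sigma\sqrt Q). \tag{3.16}
$$
For $j\ge1$, let $\Gamma=\partial_\theta^{-1}G^j$, so that $|\Gamma|_2\le C\lambda\sqrt Q$. Moreover,
$$
\Gamma_y=\partial_\theta^{-1}\Delta_j\big(-(AU)_\theta+A_\theta U+S_1\big)=-AU^j+O(\lambda\sigma)\quad\text{in }L^2_\theta .
$$
Put $w=z_y/(z\sqrt{AB})$. Then $|w|+|w_\theta|+y|w_y|\le C/y$, and
$$
\frac{d}{dy}\int wU^j\Gamma\,d\theta=\int w\big(B(G^j)^2-A(U^j)^2\big)d\theta+O\Big(\frac{\lambda}{y^2}Q+\frac\lambda y\,\sigma\sqrt Q\Big).
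$$
The main term cancels the one in (3.16). Therefore, for a large constant $C_1$ and $y\ge C_1\lambda$, the quantity $\tilde Q=Q+\int wU^j\Gamma\,d\theta$ is comparable to $Q$ and satisfies
$$
|\tilde Q'|\le C\lambda y^{-2}\tilde Q+C\sigma\tilde Q^{1/2}.
$$

It remains to consider $y\le C_1\lambda$; for $j=0$ this is the whole interval. If $j\le J$, then (3.14) and Bernstein's inequality give
$$
|\partial_yW^j|_2\le C\lambda^{-1}|W^j|_2+C\sigma .
$$
If $j=J+1$, we need only $y\ge y_0\ge2\lambda$. There (3.16) gives $|Q'|\le C\lambda^{-1}Q+C\sigma\sqrt Q$.

In every case the Gronwall factors are bounded. Start from a point $y_1\in[\frac14,\frac12]$ at which $\sigma(y_1)\le2\|\sigma\|_{L^2}$. We obtain $|W^j(\cdot,y_0)|_2\le C\|\sigma\|_{L^2}$. Summing the $J+2$ pieces proves (3.15).

**Step 2.** Suppose that $[\tau_*-2\sqrt\varepsilon,\tau_*+2\sqrt\varepsilon]\subset I$. Put
$$
\theta=\frac{\tau-\tau_*}{\sqrt\varepsilon},\qquad y=xe^{\tau-\tau_*},
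$$
so that $D=\varepsilon^{-1/2}\partial_\theta$ and $x\partial_x=y\partial_y$. Multiply $(f,\sqrt\varepsilon g)$ by a cutoff in $\theta$ that is supported in $(-2,2)$ and equals one on $[-1,1]$.

By (3.1), the product solves (3.14) with $(A,B)=e^{-\sqrt\varepsilon\theta}(a,\beta)$ and
$$
|S|\le C\big(\sqrt e+|F_1|+\sqrt\varepsilon|F_2|\big).
$$
We extend $A$ and $B$ outside the support of the cutoff, keeping their bounds. Squaring (3.15) and integrating over $y_0\in(0,2\delta)$ gives
$$
\int_{|\tau-\tau_*|\le\sqrt\varepsilon}\int_0^\delta e\,dx\,d\tau\le C\delta\log^2\delta\int_{|\tau-\tau_*|\le2\sqrt\varepsilon}(E+\Theta^2)\,d\tau .
$$
Such windows cover $I'$ with bounded overlap, apart from the points within $2\sqrt\varepsilon$ of the ends of $I$. Those points contribute at most $4\sqrt\varepsilon\bar E$. ∎

*Proof of Proposition 3.1.* Integrate (3.5) with the factor $e^{\tau/4}$, and insert Lemmas 3.3 and 3.4. This gives
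$$
\bar E\le C\big(\delta\log^2\delta+\sqrt\varepsilon+\delta^{-2}j_0^{-2}+C_{j_0}\delta^{-2}\varepsilon\big)\bar E+C_{j_0,\delta}\big(E(\tau_0)+[\Theta]^2\big).
$$
Choose first $\delta$ small, then $j_0$ large, and then $\varepsilon$ small, so that the coefficient of $\bar E$ on the right is at most $\frac12$. The bound for $[f_*]$ follows from Lemma 3.2. ∎

## 4. Proof of Theorem 1.1

We first reduce the differentiated Euler equations to (3.1). Put
$$
\alpha=r^{1-n},\qquad \chi=\frac{q}{\gamma P}=-\frac{\partial q}{\partial P},\qquad \tau=\log M(t).
$$
In the variables $(\tau,x)$ we have $\partial_t=(M'/M)D$ and $\partial_\mu=M^{-1}\partial_x$.

**Lemma 4.1.** *Suppose that a solution satisfies, for $0<t\le t_1$,*
$$
\kappa_1/2\le u\le2\kappa_2,\qquad s\le2b,\qquad P\ge C_1^{-1},\qquad |\partial^ju|+|\partial^jP|\le C_1\quad(j\le2).
$$
*Let $F$ and $G$ solve*
$$
\alpha F_t+k\alpha_tF+G_\mu=R_1,\qquad \varepsilon\big(\chi G_t+(k+1)\chi_tG\big)+F_\mu=\varepsilon R_2. \tag{4.1}
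$$
*Then $f=s^k(s')^{-m}F$ and $g=s^k(s')^{-m-1}G$ solve (3.1) with*
$$
a=\Big(\frac sr\Big)^{n-1},\qquad \beta=\frac{aK\,s'^2}{\gamma P^{1+1/\gamma}},
$$
$$
d_1=-k+mD\log s',\qquad d_2=-k-1+\frac1n-mD\log s' .
$$
*At $t=1$ we have $|F_1|\le C(|R_1|+\varepsilon|F|)$ and $|F_2|\le C|R_2|$. Conditions (H1) and (H2) hold, $d_1+d_2=-2m+1/n$, and $x\partial_xK$ is bounded. All constants depend only on $C_1$ and the data.*

*Proof.* By (2.1) and (2.3),
$$
|r-s|/t+|u-s'|+|r_x|/t\le C\varepsilon .
$$
This gives the $O(\varepsilon)$ bounds for $a$. It also gives $D\log\alpha=(1-n)/n+O(\varepsilon)$, because $D\log s=1/n$.

Multiply the first equation in (4.1) by $Ms^k(s')^{-m-1}$ and the second by $Ms^k(s')^{-m}$. We have $\alpha M'=as'$ and $\chi=\beta s^{1-n}(s')^{-2}$. The zeroth-order coefficients are therefore
$$
D\log\big(s^{-k}(s')^m\alpha^k\big)=d_1+O(\varepsilon),\qquad
D\log\big(s^{-k}(s')^{m+1}\chi^{k+1}\big)=(k+1)\frac{D\beta}\beta+d_2 .
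$$
We move the $O(\varepsilon)$ term into $F_1$.

It remains to bound the derivatives of the coefficients. By (2.7), the shock trace $u(t,M(t))$ has two bounded derivatives with respect to $\log t$. By (2.3), so do $s'$ and $K(M(t))$. Hence $\mu\partial_\mu K$ and $(\mu\partial_\mu)^2K$ are bounded. Every other derivative of order at most two that involves $\mu$ is bounded by means of $r_\mu=\varepsilon q$, $P_\mu=-\alpha u_t$ and $u_{t\mu}=\varepsilon q_{tt}$. ∎

**Proposition 4.2.** *Let $b$ satisfy (A1)–(A3) and be linear on $(0,t_0]$. For $\varepsilon<\varepsilon_0$, the solution of Lemma 2.3 extends to a global smooth solution satisfying (2.5). The constants $\varepsilon_0$ and $C_0$ do not depend on $t_0$.*

*Proof.* Let $\Lambda\ge1$ be a large constant, to be chosen. Assume that a smooth solution on $(0,t_1]$, with $t_1\ge t_0$, satisfies
$$
\begin{gathered}
|u-b'|\le\kappa_1/2,\qquad s\le2b,\qquad P\ge\Lambda^{-1},\qquad |\partial^jP|\le\Lambda\ \ (j\le3),\\
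\|\partial^4(u-b')\|^2+\varepsilon\|\partial^4P\|^2\le\Lambda .
\end{gathered}\tag{4.2}
$$
By Lemma 2.3, this holds strictly for $t\le t_0$. Below, $C$ is independent of $\Lambda$, the constant $C_\Lambda$ may depend on it, and $\varepsilon$ is small depending on $\Lambda$. Estimates at a fixed time are written for $t=1$.

**Step 1: lower derivatives.** Integrate $r_\mu=\varepsilon q$ and $\partial_t^ju_\mu=\varepsilon\partial_t^{j+1}q$ from the piston. Since $K$ does not depend on $t$, the function $\partial_t^{j+1}q$ is affine in $\partial_t^{j+1}P$ and $\partial_t^ju$, with coefficients that depend on lower derivatives. By induction on $j\le3$,
$$
\sup|\partial^j(u-b')|\le C_\Lambda\varepsilon\big(1+\sup|\partial^ju|+\|\partial^{j+1}P\|\big).
$$
Consequently,
$$
|r-b|+\sum_{j\le2}|\partial^j(u-b')|\le C_\Lambda\varepsilon,\qquad |\partial^3(u-b')|\le C_\Lambda\sqrt\varepsilon. \tag{4.3}
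$$

Now compare (2.6) for the solution with (2.6) for the flow (2.4). On the shock, $\partial^j(P-P_0)$ is bounded by $C_\Lambda\varepsilon$ for $j\le2$, and by $C_\Lambda\sqrt\varepsilon$ for $j=3$. Integrate
$$
\partial_t^j(P-P_0)_\mu=-\partial_t^j\big(r^{1-n}u_t-b^{1-n}b''\big)
$$
from the shock. We obtain
$$
\begin{gathered}
\sum_{j\le1}|\partial^j(P-P_0)|\le C_\Lambda\varepsilon,\qquad |\partial^2(P-P_0)|\le C_\Lambda\sqrt\varepsilon,\\
|\partial^3(P-P_0)|\le C\|\partial^4(u-b')\|+C_\Lambda\sqrt\varepsilon .
\end{gathered}\tag{4.4}
$$
By (A3), $P$ has a positive lower bound independent of $\Lambda$. Thus Lemma 4.1 applies with $C_1$ independent of $\Lambda$. Also, $|\partial^3u|\le C$ and $|\partial^3P|\le C\sqrt\Lambda$.

**Step 2: the fourth derivative.** Take $k=4$, $F=\partial_t^4(u-b')$ and $G=\partial_t^4P$. Apply $\partial_t^4$ to $\alpha u_t+P_\mu=0$. This gives the first equation in (4.1). The term $R_1$ contains only $r$, derivatives of $b$ up to order six, and time derivatives of $u$ up to order three. Hence $|R_1|\le C$.

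Next, by the chain rule,
$$
F_\mu=\varepsilon\partial_t^5q=-\varepsilon(\chi G_t+5\chi_tG)+\varepsilon R_2 .
$$
Here $R_2$ is affine in $\partial_t^4u$ and otherwise contains only derivatives of order at most three. Hence $\|R_2\|\le C_\Lambda$.

At the piston, $F=0$. On the shock, Lemma 2.2 gives
$$
|G-6s'F|\le C+C_\Lambda\varepsilon\,(1+|F|+|G|).
$$
For small $\varepsilon$, the pair $(f,g)$ of Lemma 4.1 therefore satisfies (3.2) with $\Theta=C$.

The energy $E$ is comparable to the last quantity in (4.2), with constants independent of $\Lambda$. By Lemma 2.3, $E\le C$ at $t=t_0$. Proposition 3.1 now gives
$$
\|\partial^4(u-b')\|^2+\varepsilon\|\partial^4P\|^2\le C\qquad(t_0\le t\le t_1). \tag{4.5}
$$

**Step 3: continuation.** Fix $\Lambda$ large compared with the constants $C$, and then fix $\varepsilon_0$. Estimates (4.3)–(4.5) strictly improve every inequality in (4.2), and they give (2.5).

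The function $K$ is constant for $\mu\le M(t_0)$. Hence, for fixed $\varepsilon$, these estimates also imply the hypotheses of (L) on bounded time intervals. A continuity argument extends the solution to all $t>0$. ∎

*Proof of Theorem 1.1.* Write $b$ in the form (1.5). Use a cutoff to replace $H(\sigma)$ by a function $H_j(\sigma)$ that equals $H$ for $\sigma\ge-j$ and equals $1$ for $\sigma\le-j-1$. The resulting pistons $b_j$ are linear near $t=0$. They satisfy (A1)–(A3) with constants independent of $j$, and they converge to $b$ in $C^\infty_{\rm loc}(0,\infty)$. Proposition 4.2 gives global solutions satisfying (2.5), with $\varepsilon_0$ and $C_0$ independent of $j$.

By (2.1), (2.5) and the proof of Lemma 4.1, the following bounds are uniform in $j$.

- The shocks are bounded in $C^3_{\rm loc}(0,\infty)$.
- The functions $r,u,P,K$ of $(t,x)$ are bounded in $C^2$ on compact subsets of $\{t>0,\ 0<x\le1\}$. In model (I), where $K\equiv1$, this holds up to $x=0$.
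- The functions $r,u,P$ are locally Lipschitz up to $x=0$.

A subsequence therefore converges to a solution of (2.1) and (2.3) that satisfies (2.5). Since $r_\mu=\varepsilon q>0$, we may return to Eulerian variables and obtain a regular single-shock solution. Finally, $n\mu/b^n=x+O(\varepsilon)$, so (1.4) follows from (2.3)–(2.5). ∎

## 5. Proof of Theorem 1.2

In this section $b$ is as in Theorem 1.2, and constants may depend on $b$ and $T$. Let $\mathsf m(t)=\int_0^Mu\,d\mu$. By (2.1) and (2.2),
$$
\mathsf m'=b^{n-1}P(t,0)-s^{n-1}P_\infty+\int_0^MP\,(r^{n-1})_\mu\,d\mu\ \ge\ b^{n-1}P(t,0)-s^{n-1}P_\infty. \tag{5.1}
$$

**Lemma 5.1.** *In either model, suppose that a sequence of single-shock solutions with $\varepsilon\to0$ has $s\to b$ pointwise and boundedly on an open interval. Then $\mathcal P_b\ge0$ on that interval.*

*Proof.* Put
$$
X=\int_0^Mr\,d\mu-\frac{s^{n+1}}{n+1}.
$$
Then $X'=\mathsf m$, so $X''\ge-s^{n-1}P_\infty$, and the right side tends to zero. Since $b\le r\le s$, the functions $X$ converge boundedly to $b^{n+1}/(n(n+1))$. This limit is therefore convex, and (1.3) gives the claim. ∎

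This proves part 2 of Theorem 1.2. From now on we consider model (I) with small $\rho_\infty$.

**Lemma 5.2.** *Every single-shock solution satisfies $s(t)\le Ct$.*

*Proof.* The shock relations give
$$
s'^2=P_\infty\frac{V^{-\gamma}-1}{1-V}\ge\gamma P_\infty .
$$
Since $s(0+)=0$ and $s>0$, we have $s'>0$, and therefore $s'\ge P_\infty$. The same formula shows that $V\to0$ as $\rho_\infty\to0$, uniformly for $s'\ge1$. Using (2.2), and treating $s'\le1$ and $s'\ge1$ separately, we find on the shock that
$$
\frac{u^2}2+\frac{PV}{\gamma-1}-P(1-V)\le C-\frac{s'^2}4 .
$$
The energy $\mathsf E=\int_0^M\big(u^2/2+PV/(\gamma-1)\big)d\mu$ therefore satisfies
$$
\mathsf E'\le b^{n-1}b'P(t,0)+M'(C-s'^2/4).
$$
Combining this with (5.1) and $b'\le\kappa_2$ gives
$$
(\mathsf E-\kappa_2\mathsf m)'\le M'(C-s'^2/4).
$$
The quantity $\mathsf E-\kappa_2\mathsf m$ tends to zero as $t\to0$, and it is at least $-\kappa_2^2M/2$. Hence $\int_0^ts^{n-1}s'^3\,dt'\le Cs^n$. By Hölder's inequality,
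$$
s^{(n+2)/3}=\frac{n+2}3\int_0^ts^{(n-1)/3}s'\,dt'\le Ct^{2/3}s^{n/3}.
$$
Thus $s\le Ct$. ∎

**Lemma 5.3.** *Suppose that $b''\le-\kappa<0$ on an interval $J=[t_a,t_b]\subset(0,T]$ with midpoint $t_m$. Then $s(t_m)-b(t_m)\to0$ along every sequence of single-shock solutions on $(0,T]$ with $\rho_\infty\to0$.*

*Proof.* **Step 1.** Along a characteristic of speed $v\pm c$ we have $d\mu/dt=\pm r^{n-1}\rho c/\rho_\infty$. By Lemma 5.2, every characteristic arc with $t\in J$ satisfies $\int\rho c\,dt\le C\rho_\infty$. Since $\rho c$ is a constant multiple of $c^{(\gamma+1)/(\gamma-1)}$, Hölder's inequality gives
$$
\int c\,dt\le C\eta,\qquad \eta:=\rho_\infty^{(\gamma-1)/(\gamma+1)}. \tag{5.2}
$$
Along their respective characteristics, the Riemann invariants $w_\pm=v\pm2c/(\gamma-1)$ satisfy
$$
\frac{dw_+}{dt}=-\frac{(n-1)cv}r\ge-\frac{(n-1)c}r\,w_+,\qquad
\frac{dw_-}{dt}=\frac{(n-1)cv}r\ge\frac{(n-1)c}r\,w_- . \tag{5.3}
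$$
At the piston, $w_-<b'<w_+$. We draw two consequences.

- On a $+$ arc leaving the piston at time $t'$, the invariant $w_+$ is positive. Any later value is at least $e^{-C\eta}$ times any earlier value. In particular, $w_+\ge e^{-C\eta}b'(t')$.
- On a $-$ arc reaching the piston at time $t'$, we have $w_-\le b'(t')$.

Also, $v\pm c=w_\pm+O(c)$.

**Step 2.** Fix $d>0$ with $2d<\kappa|J|^2/8$, and suppose that $s(t_m)-b(t_m)>2d$. Let $X=(r_X,t_m)$ be any point with $d\le r_X-b(t_m)\le2d$.

By Step 1, the $+$ characteristic that leaves the piston at $t_a$ satisfies
$$
r(t)\ge b(t_a)+b'(t_a)(t-t_a)-C\eta\ge b(t)+\frac\kappa2(t-t_a)^2-C\eta .
$$
For small $\eta$, it either meets the shock before $t_m$ or passes above $X$. The backward $+$ characteristic from $X$ cannot cross this curve. By the Lax inequalities, it cannot reach the shock either. Hence it meets the piston at a time $t_1\in(t_a,t_m)$.

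In the same way, the $-$ characteristic that ends on the piston at $t_b$ satisfies
$$
r(t)\ge b(t)+\frac\kappa2(t_b-t)^2-C\eta .
$$
Hence the forward $-$ characteristic from $X$ meets the piston at a time $t_2\in(t_m,t_b)$.

**Step 3.** Since $b$ is concave on $J$, we have $w_-(X)\le b'(t_2)\le b'(t_m)$. Along the $+$ arc from the piston to $X$,
$$
d+b'(t_m)(t_m-t_1)\le r_X-b(t_1)\le e^{C\eta}w_+(X)(t_m-t_1)+C\eta .
$$
For small $\eta$, it follows that $w_+(X)-w_-(X)\ge d/(2|J|)$.

Thus $c$, and with it $\rho$, has a positive lower bound independent of $\rho_\infty$ on an interval of length $d$. On the other hand, the total shocked mass is $\rho_\infty M\le C\rho_\infty$. This is impossible for small $\rho_\infty$. As $d$ can be taken arbitrarily small, the lemma follows. ∎

*Proof of Theorem 1.2, part 1.* Suppose that solutions exist on $(0,T]$ for a sequence $\rho_\infty\to0$. On an open interval around $t_*$ we have $\mathcal P_b<0$, and hence $b''<0$. By Lemmas 5.2 and 5.3, $s\to b$ pointwise and boundedly on this interval. This contradicts Lemma 5.1. ∎

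*Proof of Corollary 1.4.* Theorem 1.2 shows that the upper limit of the existence times is at most $t_*$.

Let $T'<t_*$. Modify the function $H$ in (1.5) for $t>T'$ so that it stays positive and is eventually constant. The new piston agrees with $b$ on $(0,T']$ and satisfies (A1)–(A3). Theorem 1.1 then gives a solution on $(0,T']$ for small $\rho_\infty$. ∎

## 6. Proof of Theorem 1.3

Regard both solutions as functions of $(t,x)$ for $t\ge t_1$. Let $\delta$ denote the second solution minus the first. Quantities without an index refer to the first solution. The material derivative for solution $i$ is
$$
\mathcal D_i=\partial_t-(M_i'/M_i)\,x\partial_x .
$$
By (2.1),
$$
M_i\alpha_i\mathcal D_iu_i+\partial_xP_i=0,\qquad
\varepsilon M_i\Big(\chi_i\mathcal D_iP_i+(n-1)\frac{q_iu_i}{r_i}\Big)+\partial_xu_i=0,\qquad \mathcal D_iK_i=0. \tag{6.1}
$$

We again write estimates for $t=1$. From
$$
r_i^n=b^n+n\varepsilon M_i\int_0^xK_iP_i^{-1/\gamma}dx'
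$$
and (2.3), we obtain
$$
|\delta r|+|\delta s|\le C\varepsilon\big(\|\delta P\|+\|\delta K\|\big),\qquad
|\delta(M'/M)|\le C\big(|\delta u_*|+|\delta s|\big), \tag{6.2}
$$
where $\delta u_*=\delta u|_{x=1}$. By (2.5) and Lemma 4.1, the functions $\partial_xP_i$ and $x\partial_xK_i$ are bounded, and
$$
|\partial_xu_i|+|\delta u|+|\delta P|+|\mathcal D_2P_2-\mathcal D_1P_1|\le C\varepsilon .
$$

Subtract the equations (6.1) for the two solutions. In the second equation, the coefficient of the undifferentiated $\delta P$ inside the bracket is
$$
\chi_P\,\mathcal D_1P_1-(n-1)\frac{\chi u}r+O(\varepsilon)=\mathcal D_1\chi+O(\varepsilon).
$$
Hence $(F,G)=(\delta u,\delta P)$ solves (4.1) with $k=0$, where
$$
\begin{aligned}
|R_1|&\le C\big(|\delta r|+|\delta s|+\varepsilon|\delta u_*|\big),\\
|R_2|&\le C\big(\varepsilon|\delta P|+|\delta K|+|\delta r|+|\delta s|+|\delta u|+|\delta u_*|\big).
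\end{aligned}
$$
We have $F=0$ at $x=0$ and $G=(2s'+O(\varepsilon))F$ at $x=1$.

Let $\tau_0=\log M(t_1)$ and $\vartheta=1/(8n)$. Multiply the pair $(f,g)$ of Lemma 4.1 by $e^{\vartheta(\tau-\tau_0)}$, keeping its name, and put $\hat K=e^{\vartheta(\tau-\tau_0)}\delta K$. The weight lowers $d_1+d_2$ by $2\vartheta<1/n$, so (H2) still holds. By (6.2), condition (3.2) holds with
$$
\Theta=C\sqrt\varepsilon\,\big(\sqrt E+|f_*|+\|\hat K\|\big).
$$

The last equation in (6.1) gives $|D\,\delta K|\le C|\delta(M'/M)|$, and (2.3) gives $|\delta K|\le C|\delta u_*|$ at $x=1$. By (3.4) and (6.2),
$$
\frac d{d\tau}\|\hat K\|^2+\frac12\|\hat K\|^2\le C\big(f_*^2+\varepsilon E\big).
$$

On any interval $[\tau_0,\tau_1]$, put $\mathcal X=\bar E+[f_*]^2$. The last inequality gives $\|\hat K\|^2\le C(1+\mathcal X)$. Since $E(\tau_0)\le C\varepsilon^2$, Proposition 3.1 gives
$$
\mathcal X\le C\varepsilon^2+C\varepsilon(1+\mathcal X).
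$$
Therefore $\mathcal X\le C\varepsilon$, uniformly in $\tau_1$. As $e^\tau$ is comparable to $t^n$, this yields
$$
\|\delta u\|+\|\delta P\|+\|\delta K\|\le C(t_1/t)^{1/8}.
$$

The functions $\delta u$ and $\delta P$ are uniformly Lipschitz in $x$. Interpolation therefore gives the exponent $\frac23\cdot\frac18=\frac1{12}$ in the supremum norm. The bound for $\delta s$ follows from (6.2). If $b_1=b_2$, we let $t_1\to0$ and obtain uniqueness. ∎

**Remark 6.1.** The proof uses the second solution only for $t\ge t_1$, together with the bounds on its entropy. We may therefore take it to be a time translate of the flow in Lemma 2.3. Consequently, if $b'$ is eventually constant, the flow converges to the self-similar flow at the rate $t^{-1/12}$, whatever the earlier motion allowed by (A1)–(A3).

## References

[1] A. Busemann, *Flüssigkeits- und Gasbewegung*, Handwörterbuch der Naturwissenschaften IV, 2nd ed., Fischer, Jena, 1933.

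[2] G.-Q. Chen, S. Chen, D. Wang and Z. Wang, A multidimensional piston problem for the Euler equations for compressible flow, *Discrete Contin. Dyn. Syst.* 13 (2005), 361–383.

[3] S. Chen, A singular multi-dimensional piston problem in compressible flow, *J. Differential Equations* 189 (2003), 292–317.

[4] G. G. Chernyi, *Introduction to Hypersonic Flow*, Academic Press, 1961.

[5] F. Colombini, E. De Giorgi and S. Spagnolo, Sur les équations hyperboliques avec des coefficients qui ne dépendent que du temps, *Ann. Scuola Norm. Sup. Pisa* 6 (1979), 511–559.

[6] F. Fanelli and E. Zuazua, Weak observability estimates for 1-D wave equations with rough coefficients, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 32 (2015), 245–277.

[7] S.-Y. Ha, H.-C. Huang and W.-C. Lien, Nonlinear stability of spherical self-similar flows to the compressible Euler equations, *Quart. Appl. Math.* 72 (2014).

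[8] W. D. Hayes and R. F. Probstein, *Hypersonic Flow Theory*, Academic Press, 1959.

[9] D. Hu, Q. Li and Y. Zhang, An inverse problem for multi-dimensional piston models with large velocity variations, arXiv:2505.10209.

[10] D. Hu, Q. Li and Y. Zhang, On the one-dimensional piston model with large velocity variations, arXiv:2508.13971.

[11] D. Hu and A. Qu, Hypersonic flow onto a large curved wedge and the dissipation of shock wave, arXiv:2409.10059.

[12] T. Kato, On the adiabatic theorem of quantum mechanics, *J. Phys. Soc. Japan* 5 (1950), 435–439.

[13] H.-O. Kreiss, Problems with different time scales for partial differential equations, *Comm. Pure Appl. Math.* 33 (1980), 399–439.

[14] J. Li, I. Witt and H. Yin, Global multidimensional shock waves for 2-D and 3-D unsteady potential flow equations, arXiv:1310.3470.

[15] T.-T. Li and W.-C. Yu, *Boundary Value Problems for Quasilinear Hyperbolic Systems*, Duke University Mathematics Series V, 1985.

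[16] A. Qu, H. Yuan and Q. Zhao, High Mach number limit of one-dimensional piston problem for non-isentropic compressible Euler equations: polytropic gas, arXiv:1904.03362.

[17] G. I. Taylor, The air wave surrounding an expanding sphere, *Proc. Roy. Soc. London A* 186 (1946), 273–292.

[18] P. Zhou, H. Yu and X. Zhang, Shock solutions of a 3D spherical piston problem for the compressible Euler equations, arXiv:2611.08260.
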